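\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pP}{{\mathfrak p}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\rank}{rank}

\title[Iterated Frobenius and the mass formula]{Iterated Frobenius and the mass formula of a Mumford family}
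\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sheng and Zuo proved that in a good reduction of a Mumford family the
Newton polygon jumps only at supersingular points, and that for
$p\geq 5$ there are $(p^r-1)(g-1)$ such points. Here $r$ is the
residue degree of the prime and $g$ is the genus of the base curve.
We give a short proof for all odd $p$. Starting from Kisin's local
description of the integral model, it computes the degrees of the
images of the iterates of Frobenius on de Rham cohomology modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}
In odd characteristic $p$, the supersingular members of the Legendre
family of elliptic curves are the zeros of a polynomial of degree
$\frac{p-1}{2}$, the Hasse invariant (Deuring \cite{Deu}). Igusa
\cite{Ig} observed that the Picard--Fuchs equation forces these zeros
to be simple. Deuring's mass formula thus comes down to computing one
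degree and taking one derivative. We show that the same two steps
suffice for the families of abelian varieties introduced by Mumford
\cite{Mu} and generalized by Viehweg and Zuo \cite{VZ}.

Such a family is attached to a totally real field $F$ of degree
$d\geq 3$, with ring of integers $\sO$, and to a quaternion algebra
$D$ over $F$ with exactly one split real place. Its base is a Shimura
curve of Hodge type with reflex field $F$. The construction, which
goes through the corestriction $\Cor_{F|\Q}D$, is recalled in
\S\ref{sec:model}.

\begin{assumption}\label{ass}
The prime $p$ is odd and unramified in $F$, and $D$ splits at all
primes above $p$.
\end{assumption}

Fix a prime $\pP$ of $F$ above $p$ and an algebraic closure $\bar k$
of $\sO/\pP$, and put $r=[F_{\pP}:\Q_p]$. Let $f:X\to M$ be the
Mumford family over Kisin's integral canonical model over
$\sO_{\pP}$, and let $f_0:X_0\to M_0$ be its special fiber. The genus
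$g$ of $M_0$ is defined by $g-1=\sum_C(g(C)-1)$, where $C$ runs
through the connected components of $M_0\otimes\bar k$. The Newton
jumping locus $\sS\subset M_0(\bar k)$ is the set of points whose
Newton polygon differs from the generic one on their component. We
prove the following theorem of Sheng and Zuo (Theorem 1.2 \cite{SZ},
where the formula is obtained for $p\geq 5$).

\begin{theorem}[Theorem \ref{thm:newton}, Corollary \ref{cor:mass}]\label{thm:main}
Under Assumption \ref{ass}, $\sS$ is the set of supersingular points
of $M_0(\bar k)$, and
$$
|\sS|=(p^r-1)(g-1).
$$
\end{theorem}

\begin{remark}
We also recover the generic Newton polygon and the cycle formula
$2\sS=(1-p^r)c_1(M_0)$ of \cite{SZ}; see Theorem \ref{thm:newton} and
Proposition \ref{prop:cycle}. For Mumford's original fourfolds the
list of Newton polygons goes back to Noot \cite{No1}, \cite{No2}.
\end{remark}

The formula was conjectured by Sheng, Zhang and Zuo \cite{SZZ}, who
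proved its analogue for a Shimura curve of PEL type. There the
endomorphisms cut the cohomology into pieces of rank two. A Mumford
family has no such endomorphisms, and most of \cite{SZ} is spent on
finding a substitute. That proof factors the $p$-adic local system as
a tensor product and shows, with the $p$-adic monodromy theorem, that
the factors are pointwise potentially crystalline. It returns to
crystals through the functors of Breuil, Kisin and Faltings. It then
uses CM points to see that a Hasse invariant is nonzero, and displays
to find its order of vanishing.

Two other approaches have appeared since. Krishnamoorthy and Sheng
\cite{KS} count the Newton jumping locus on quaternionic Shimura
curves of Hodge type. Their Hasse--Witt invariant comes from the
periodicity of the uniformizing Higgs bundle under the Higgs--de Rham
flow. Their statement allows $p=3$, so we claim no novelty for that
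case. The second approach is the general theory of $G$-zips. Zhang
\cite{Zh} constructs a smooth map from the special fiber to the stack
of $G$-zips, Wortmann \cite{Wo} identifies the open Ekedahl--Oort
stratum with the open Newton stratum, and Wedhorn and Ziegler
\cite{WZ} compute the cycle classes of the strata.

The proof below needs no global factor of rank two or three, no
Higgs--de Rham flow and no $G$-zip. Besides the Kodaira--Spencer
isomorphism, all that the count retains of the tensor structure is a
list of ranks at each closed point. It is a special case of the
following statement about abelian schemes.

\begin{theorem}[\S\ref{sec:mass}]\label{thm:count}
Let $C$ be a connected smooth projective curve over $\bar k$, and let
$A\to C$ be an abelian scheme whose Kodaira--Spencer map
\eqref{eq:ks} is an isomorphism. For $x\in C(\bar k)$ let
$\bar\phi_x$ be the Frobenius of $H^1_{dR}(A_x)$. Suppose that there
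are integers $r,m\geq 1$ such that, for every $x$,
\begin{equation}\label{eq:ranks}
\rank\bar\phi_x^{\,j}=2^{r-j}m\quad(0\leq j\leq r),\qquad
\rank\bar\phi_x^{\,r+1}\in\{0,m\}.
\end{equation}
Then $\bar\phi_x^{\,r+1}=0$ for exactly $(p^r-1)(g(C)-1)$ points $x$.
\end{theorem}

The image $\sI_j$ of the $j$-th iterate of Frobenius is a horizontal
subbundle of the de Rham bundle. For $j<r$ the Hodge filtration cuts
it into two halves, which the Kodaira--Spencer map identifies up to a
twist. This determines the degree of $\sI_{j+1}$ from that of
$\sI_j$. The determinant of Frobenius on $\sI_r$ then serves as a
Hasse invariant. A single derivative gives its order of vanishing,
and shows at the same time that it is not identically zero.

Several ingredients are borrowed. The derivative is Igusa's argument.
The $\sI_j$ are terms of Oort's canonical filtration \cite{Oo}, where
comparing subquotients with their Frobenius pull-backs is a familiar
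device. A maximal Higgs field is combined with iterated Frobenius
already in \cite{SZZ}. The slope computation in \S\ref{sec:newton} is
essentially that of \S3.3 \cite{SZ}, carried out directly on the
Dieudonn\'e module. What we add is the reduction to
\eqref{eq:ranks} and the recursion for the degrees. From the theory
of Shimura varieties we quote only the properness of $M$ and the
description of its completed local rings by which Kisin proves
smoothness. Both are also used in \cite{SZ}. No $p$-adic Hodge theory
enters beyond what goes into Kisin's construction.

Section \ref{sec:model} recalls the integral model and its local
structure. Section \ref{sec:newton} is linear algebra at one point;
it proves \eqref{eq:ranks} and classifies the Newton polygons.
Section \ref{sec:mass} proves Theorems \ref{thm:count} and
\ref{thm:main}, and ends with a complement on the cycle formula.

\section{The integral model of a Mumford family and its local structure}\label{sec:model}
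We use the setting of \S2 \cite{SZ}. Put $\epsilon=0$ if
$\Cor_{F|\Q}D$ is split and $\epsilon=1$ otherwise. The simple
$\Cor_{F|\Q}D$-module $H_{\Q}$ has dimension $2^{d+\epsilon}$. The
group $G\subset\GL(H_{\Q})$ is generated by the scalars and by the
image of the norm one group of $D$ under
$a\mapsto a\otimes\cdots\otimes a$. Over an algebraically closed
field of characteristic zero, $H_{\Q}$ becomes $2^{\epsilon}$ copies
of a tensor product of $d$ planes, indexed by the embeddings of $F$,
and $G$ becomes the group of tensor products of automorphisms of
these planes. The conjugacy class of the Hodge cocharacter is defined
over the reflex field $F$. After base change along an embedding of
$F$, it is noncentral exactly on the plane indexed by that embedding.

The level is hyperspecial at $p$ and sufficiently small away from
$p$. The abelian scheme $f$ is defined by a lattice $H_{\Z}$ stable
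under the corestriction of a maximal order $\sO_D$. The closure of
$G$ in $\GL(H_{\Z_p})$ is the reductive model given by the level, and
we denote it again by $G$. The curve $M$ is smooth over $\sO_{\pP}$
(Theorem 2.3.8 \cite{Ki}). It is proper because $G$ is anisotropic
modulo its center (Corollary 4.1.7 \cite{MP}).

Let $W=W(\bar k)$, with Frobenius $\sigma$, and put
$$
\Lambda=H_{\Z_p}^{\vee}\otimes_{\Z_p}W,\qquad m=2^{d-r+\epsilon}.
$$
We write $\sigma$ also for $1\otimes\sigma$. A bar over a $W$-module
or a map denotes reduction modulo $p$.

\begin{lemma}\label{lem:lattice}
There is a decomposition
$$
\Lambda=V_0\otimes\cdots\otimes V_{r-1}\otimes U
$$
into free $W$-modules, with $\rank V_i=2$ for $i\in\Z/r$ and
$\rank U=m$, such that:
\begin{itemize}
\item[(i)] $V_0$ is indexed by the structure map
$\tau:\sO\to\sO_{\pP}\to W$;
\item[(ii)] $\sigma$ is the tensor product of $\sigma$-linear
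bijections $V_i\to V_{i+1}$ and $U\to U$;
\item[(iii)] every element of $G(W)$ is a tensor product of
automorphisms of the $V_i$ and of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
By Assumption \ref{ass}, $\sO_D\otimes\Z_p\cong M_2(\sO\otimes\Z_p)$
and $(\sO\otimes W)^2=\bigoplus_{\rho}P_{\rho}$, where $\rho$ runs
through the $d$ embeddings $\sO\to W$ and $\sigma$ maps $P_{\rho}$
bijectively to $P_{\sigma\rho}$. Put $T=\bigotimes_{\rho}P_{\rho}$.
The corestriction of $\sO_D\otimes\Z_p$ is the matrix algebra
$\End_W(T)^{\sigma}=\End_{\Z_p}(T^{\sigma})$, so
$H_{\Z_p}\cong(T^{\sigma})^{\oplus 2^{\epsilon}}$. The $\sigma$-orbit
of $\tau$ has length $r$. Take $V_i=P_{\sigma^i\tau}^{\vee}$, and
collect the other factors and the multiplicity in $U$. This gives (i)
and (ii).

Over $W[\frac1p]$, the group $G$ is the quotient of
$\prod_{\rho}\GL_2$ by a split torus. By Hilbert's Theorem 90, an
element of $G(W)$ is a tensor product of automorphisms of the
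$P_{\rho}[\frac1p]$. Since the product is an automorphism of $T$, the
two elementary divisors of each factor are equal. Rescaling the
factors gives (iii).
\end{proof}

Choose a basis $e_0,e_1$ of $V_0$. Let $\mu(z)$ and $N$ be the
endomorphisms of $\Lambda$ which act through $V_0$ by
$$
\mu(z)e_0=e_0,\quad\mu(z)e_1=ze_1,\qquad Ne_0=0,\quad Ne_1=e_0,
$$
and let $\Lambda^1\subset\Lambda$ be the weight one part for $\mu$.
By (i), $\mu$ represents the class of the Hodge cocharacter,
normalized to have weights $0$ and $1$ on cohomology. Its opposite
unipotent subgroup in $G$ is $\{1+tN\}$.

For any Shimura variety of Hodge type with hyperspecial level at an
odd prime, Kisin identifies the completion of the integral model at a
point with a deformation space of Faltings (\S7 \cite{Fa}). This
space is the completion of the opposite unipotent subgroup at the
identity. Over it the filtered module is constant, and the Frobenius
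is that of the point followed by the tautological unipotent element.
In our notation the statement is the following.

\begin{theorem}[Kisin, \S1.5 and the proof of Proposition 2.3.5 \cite{Ki}]\label{thm:kisin}
Let $x\in M_0(\bar k)$. One can identify the completed local ring of
$M\otimes_{\sO_{\pP}}W$ at $x$ with $R=W[[t]]$, and
$H^1_{dR}(X_R/R)$ with $\Lambda\otimes_WR$, in such a way that:
\begin{itemize}
\item[(i)] the Hodge filtration is $\Lambda^1\otimes R$;
\item[(ii)] the Frobenius of $H^1_{crys}(X_x/W)=\Lambda$ is
$\phi_x=b\circ\sigma\circ\mu(p)$ for some $b\in G(W)$;
\item[(iii)] the Frobenius of $\Lambda\otimes R$, for the lifting
$\sigma(t)=t^p$, is $\phi_R=(1+tN)\circ(\phi_x\otimes\sigma)$.
\end{itemize}
\end{theorem}

For the form (ii), with $\mu$ in the class given by the Shimura
datum, see also \S2.2 \cite{Zh} and \S1 \cite{Wo}. The theorem gives
no information on which elements $b$ occur.

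For an abelian scheme $A$ over a smooth curve $C/\bar k$, let
$\sH=H^1_{dR}(A/C)$, with Gauss--Manin connection $\nabla$, Hodge
subbundle $\omega$ and projection $\pi:\sH\to\sQ=\sH/\omega$. The
Kodaira--Spencer map is the $\sO_C$-linear map
\begin{equation}\label{eq:ks}
\theta=(\pi\otimes 1)\circ\nabla:\omega\longrightarrow\sQ\otimes\Omega_C.
\end{equation}
The next statement, which says that the Higgs field is maximal in the
sense of \cite{VZ}, is a standard consequence of Faltings's
construction.

\begin{corollary}\label{cor:ks}
For the family $f_0$ over $M_0\otimes\bar k$, the map $\theta$ is an
isomorphism.
\end{corollary}

\begin{proof}
Work at $x$ and put $\partial=d/dt$. Frobenius is horizontal, that
is, $\nabla_{\partial}\phi_R=pt^{p-1}\phi_R\nabla_{\partial}$. So for
$w\in\phi_x(\Lambda)$ we have $\nabla_{\partial}(w+tNw)\equiv 0$
modulo $t$, or
$$
\nabla_{\partial}w\equiv-Nw\pmod t.
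$$
As $\phi_x(\Lambda)\supset p\Lambda$ and $\Lambda$ is torsion free,
this holds for all $w\in\Lambda$. Hence $\theta_{\partial}$ is given
at $x$ by the bijection
$-N:\bar\Lambda^1\to\bar\Lambda/\bar\Lambda^1$.
\end{proof}

\section{Iterates of Frobenius at a point and classification of the Newton polygons}\label{sec:newton}
Fix $x\in M_0(\bar k)$. By Lemma \ref{lem:lattice} and Theorem
\ref{thm:kisin} (ii), $\phi_x$ is the tensor product of
$\sigma$-linear maps
$$
\phi_i:V_i\to V_{i+1}\quad(i\in\Z/r),\qquad\phi_U:U\to U.
$$
All of them are bijective except $\phi_0$, whose determinant has
valuation one. Let $\Phi_i=\phi_{i+r-1}\cdots\phi_i$ be the
$\sigma^r$-linear endomorphism of $V_i$ obtained by going once around
the cycle. Its determinant has valuation one, and $\bar\Phi_i$ has
rank one.

\begin{theorem}\label{thm:newton}
One has $\rank\bar\phi_x^{\,j}=2^{r-j}m$ for $0\leq j\leq r$, and
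exactly one of the following holds.
\begin{itemize}
\item[(i)] The map $\bar\phi_x^{\,r+1}$ has rank $m$, and the Newton
slopes of $X_x$ are $\frac ir$ with multiplicity $m\binom ri$, for
$0\leq i\leq r$.
\item[(ii)] The map $\bar\phi_x^{\,r+1}$ is zero, and $X_x$ is
supersingular.
\end{itemize}
\end{theorem}

\begin{proof}
The map $\phi_x^j$ is the tensor product of $\phi_U^j$ and the $r$
composites $\phi_{i+j-1}\cdots\phi_i$. For $j\leq r$, exactly $j$ of
these contain $\phi_0$, each of them once. They have rank one modulo
$p$, and the other $r-j$ have rank two. This proves the first
assertion. For $j=r+1$, the composites with $i\neq 0$ still contain
$\phi_0$ exactly once. The remaining one is $\phi_0\Phi_0$, which
differs from $\Phi_0^2$ by a bijection. Hence
$$
\rank\bar\phi_x^{\,r+1}=m\cdot\rank\bar\Phi_0^2.
$$

The bijections $\phi_1,\dots,\phi_{r-1}$ conjugate
$\Phi_1,\dots,\Phi_r=\Phi_0$ into one another, so these maps have the
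same slopes. Moreover
$\phi_x^r=\Phi_0\otimes\cdots\otimes\Phi_{r-1}\otimes\phi_U^r$, and
$\phi_U$ has slope zero. So the slopes of $\phi_x$ are the averages
of the $2^r$ ordered $r$-tuples of slopes of $\Phi_0$, each taken $m$
times.

If $\bar\Phi_0^2\neq 0$, then $\bar\Phi_0$ is bijective on its image,
so $\Phi_0$ has a slope $0$. Its slopes add up to $1$, so they are
$0$ and $1$. This is case (i). If $\bar\Phi_0^2=0$, then
$p^{-1}\Phi_0^2$ is integral with unit determinant, so both slopes of
$\Phi_0$ are $\frac12$. This is case (ii).
\end{proof}

\section{Images of the iterated Frobenius and the mass formula}\label{sec:mass}
In \S\S\ref{ss:prelim}--\ref{ss:order}, $A\to C$ is any abelian
scheme as in Theorem \ref{thm:count}. We put
$$
Z=\{x\in C(\bar k)\mid\bar\phi_x^{\,r+1}=0\},
$$
and we do not assume that $Z$ is finite.

\subsection{Preliminaries}\label{ss:prelim}
For a vector bundle $\sE$ on $C$, write $\sE(x)$ for its fiber at $x$
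and $\sE^{(p)}$ for its pull-back by the absolute Frobenius, and put
$\delta(\sE)=\deg\sE/\rank\sE$. The conjugate filtration and the
Cartier isomorphism give an exact sequence of vector bundles
\begin{equation}\label{eq:conj}
0\longrightarrow\sQ^{(p)}\xrightarrow{\ \iota\ }\sH
\xrightarrow{\ \Ver\ }\omega^{(p)}\longrightarrow 0.
\end{equation}
The Frobenius $\Fr:\sH^{(p)}\to\sH$ equals $\iota\circ\pi^{(p)}$, and
$\Fr(s^{(p)})$ is horizontal for every local section $s$ of $\sH$
(see \S2.3 \cite{Ka1}). The fiber of $\Fr$ at $x$ is the
linearization of $\bar\phi_x$, so $\ker\bar\phi_x=\omega(x)$. Taking
degrees in \eqref{eq:conj} gives $\deg\sH=p\deg\sH$, so $\deg\sH=0$.

Define a decreasing sequence of subsheaves of $\sH$ by
$$
\sI_0=\sH,\qquad\sI_{j+1}=\Fr(\sI_j^{(p)}).
$$
Each $\sI_j$ is stable under $\nabla$, since for $j\geq 1$ it is
generated by horizontal sections. It is the image of the $j$-th
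iterate of $\Fr$, which for $j\leq r$ has constant rank by
\eqref{eq:ranks}. Hence for $j\leq r$, $\sI_j$ is a subbundle of rank
$2^{r-j}m$, and $\sI_j(x)$ is the image of $\bar\phi_x^{\,j}$.

\subsection{The degrees}
\begin{lemma}\label{lem:degree}
One has $\delta(\sI_r)=-(p+p^2+\cdots+p^r)(g(C)-1)$.
\end{lemma}

\begin{proof}
Let $0\leq j<r$. Since $\ker\bar\phi_x=\omega(x)$, the rank of
$\pi:\sI_j\to\sQ$ at any point $x$ is
$\rank\bar\phi_x^{\,j+1}=\frac12\rank\sI_j$. So its kernel
$\omega_j\subset\omega$ and its image $\sQ_j\subset\sQ$ are
subbundles of equal rank. Since $\sI_j$ is stable under $\nabla$, the
map $\theta$ sends $\omega_j$ into $\sQ_j\otimes\Omega_C$. It is
injective on fibers, and therefore
$$
\theta:\omega_j\xrightarrow{\ \sim\ }\sQ_j\otimes\Omega_C.
$$
It follows that
$$
\delta(\sI_j)=\tfrac12\bigl(\delta(\omega_j)+\delta(\sQ_j)\bigr)
=\delta(\sQ_j)+g(C)-1.
$$
On the other hand, $\iota$ identifies $\sQ_j^{(p)}$ with $\sI_{j+1}$.
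Thus
$$
\delta(\sI_{j+1})=p\bigl(\delta(\sI_j)-(g(C)-1)\bigr),
$$
and the lemma follows from $\delta(\sI_0)=0$.
\end{proof}

\subsection{The order of vanishing}\label{ss:order}
\begin{lemma}\label{lem:order}
The determinant of $\Fr:\sI_r^{(p)}\to\sI_r$ has no zero outside $Z$,
and vanishes to order exactly $pm$ at each point of $Z$.
\end{lemma}

\begin{proof}
Both bundles have rank $m$, and the rank of the map at $x$ is that of
$\bar\phi_x^{\,r+1}$. For $x\notin Z$ this is $m$, by
\eqref{eq:ranks}.

Let $x\in Z$, let $t$ be a local parameter at $x$, and put
$\partial=d/dt$. We have $\sI_r(x)\subset\omega(x)$, so near $x$ we
can write $\pi|_{\sI_r}=t\alpha$ with $\alpha:\sI_r\to\sQ$. We claim
that $\alpha$ is injective on $\sI_r(x)$. Take a local section $s$ of
$\sI_r$ with $s(x)\neq 0$, and write $s=s_1+ts_2$ with $s_1$ in
$\omega$ and $s_2$ in $\sH$. Then $\alpha(s)=\pi(s_2)$. The section
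$$
\nabla_{\partial}s=\nabla_{\partial}s_1+s_2+t\nabla_{\partial}s_2
$$
lies again in $\sI_r$, so its image under $\pi$ vanishes at $x$. This
gives
$$
\alpha(s)(x)=-\theta_{\partial}(s(x))\neq 0,
$$
as claimed.

On $\sI_r^{(p)}$ we now have $\Fr=t^p\cdot\iota\circ\alpha^{(p)}$.
The map $\iota\circ\alpha^{(p)}$ takes values in $\sI_r$, because
$\sH/\sI_r$ is torsion free, and it is injective on the fiber at $x$.
So it is an isomorphism $\sI_r^{(p)}\to\sI_r$ near $x$, and
$\det\Fr$ is $t^{pm}$ times a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:order}, the determinant is a nonzero section of
$(\det\sI_r)^{\otimes(1-p)}$ with divisor $pm\cdot Z$. So $Z$ is
finite, and by Lemma \ref{lem:degree}
\[
p\,|Z|=(1-p)\,\delta(\sI_r)=p\,(p^r-1)(g(C)-1).\qedhere
\]
\end{proof}

\subsection{The mass formula}
We return to the Mumford family and finish the proof of Theorem
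\ref{thm:main}.

\begin{corollary}\label{cor:mass}
On each connected component $C$ of $M_0\otimes\bar k$, the generic
Newton polygon is the one in Theorem \ref{thm:newton} (i). The
jumping locus on $C$ is the set of supersingular points, and it has
$(p^r-1)(g(C)-1)$ elements. Consequently $|\sS|=(p^r-1)(g-1)$.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:ks} and Theorem \ref{thm:newton}, the family
over $C$ satisfies the hypotheses of Theorem \ref{thm:count}, and $Z$
is its supersingular locus. So $Z$ is finite, of the stated
cardinality. All other closed points have the polygon of Theorem
\ref{thm:newton} (i). This is then the generic polygon, since the
generic polygon is attained on a dense open set (Theorem 2.3.1
\cite{Ka2}). It has a slope $0$, so it is not the supersingular one,
and $\sS\cap C=Z$. Summing over $C$ gives the last assertion.
\end{proof}

\subsection{A complement: the cycle formula}
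The following refinement (\S5.4 \cite{SZ}) is not needed for Theorem
\ref{thm:main}. It follows from the count just made.

\begin{proposition}\label{prop:cycle}
On each component $C$, the divisor $2Z$ is the divisor of a section
of $\Omega_C^{p^r-1}$. Hence $2\sS=(1-p^r)c_1(M_0)$ in the Chow ring
of $M_0\otimes\bar k$.
\end{proposition}

\begin{proof}
At a point $x$, and for $1\leq j\leq r$, let $L_j\subset\bar V_j$ be
the image of $\bar\phi_{j-1}\cdots\bar\phi_0$. It is a line, and
$x\in Z$ if and only if $L_r=\bar ke_1$ in $\bar V_r=\bar V_0$. The
fiber $\sI_j(x)$ is obtained from $\bar\Lambda$ by replacing
$\bar V_1,\dots,\bar V_j$ with $L_1,\dots,L_j$. For $j<r$, the fiber
$\omega_j(x)$ is obtained by also replacing $\bar V_0$ with
$\bar ke_1$.

For $1\leq j\leq r$ we construct a map
$\psi_j:\sI_{j-1}\to\sI_{j-1}\otimes\Omega_C^{p^j}$ which acts on
each fiber through an endomorphism of $\bar V_j$ with kernel and
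image $L_j$. Take $\psi_1=(\iota\otimes 1)\circ\theta^{(p)}\circ\Ver$;
up to sign this is Katz's expression for the $p$-curvature
\cite{Ka1}. At $x$ it is, up to a nonzero scalar, the reduction of
$$
\phi_x\circ N\circ p\phi_x^{-1}=(b\sigma)N(b\sigma)^{-1},
$$
which has the required form. If $j<r$, then $\psi_j$ does not act on
$\bar V_0$, so it preserves $\omega_{j-1}$ and induces a map on
$\sQ_{j-1}$. Let $\psi_{j+1}$ be the Frobenius pull-back of this map
to $\sQ_{j-1}^{(p)}\cong\sI_j$. On fibers,
$\psi_{j+1}\bar\phi_x=\bar\phi_x\psi_j$. Since $\bar\phi_j$ is
bijective, $\psi_{j+1}$ has the required form.

Now consider the composite
$$
\omega_{r-1}\xrightarrow{\ \psi_r\ }\sI_r\otimes\Omega_C^{p^r}
\xrightarrow{\ \theta^{-1}\circ\pi\ }\omega_{r-1}\otimes\Omega_C^{p^r-1}.
$$
At $x$ the two arrows are induced by maps of lines
$\bar ke_1\to L_r\to\bar ke_1$. Both are zero if $x\in Z$, and both
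are bijective otherwise. The composite is therefore scalar on every
fiber, so it is multiplication by a section $h$ of
$\Omega_C^{p^r-1}$. This section is nonzero, and its divisor is at
least $2Z$. By Corollary \ref{cor:mass} the two divisors have the
same degree, so they are equal.
\end{proof}

\end{document}
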